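\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bbi}{{\bf i}}
\newcommand{\bbk}{{\bf k}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\nat}{\natural}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Mas}{\operatorname{Mas}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Existence and obstructions for pillowcase homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every knot in a homology 3-sphere has a 2-tangle decomposition, and arbitrarily small holonomy perturbations, for which the pillowcase homology of Hedden, Herald and Kirk is defined. We disprove their conjecture that every 2-tangle can be made unobstructed by a small perturbation. We also disprove their conjecture that every knot has a decomposition for which generic small perturbations recover reduced instanton homology. The weaker conjecture, in which the perturbation may be chosen, is verified for connected sums of 2-bridge knots.
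\end{abstract}

\maketitle

\section{Introduction}

Kronheimer and Mrowka \cite{KM1,KM2} associate to a knot $K$ in a homology 3-sphere $X$ its reduced singular instanton homology $I^\nat(X,K)$, which we take with $\FF_2$ coefficients. The generators of the chain complex can be described by traceless $SU(2)$ representations of the knot group, but the differential counts instantons and is rarely known. In \cite{HHK1,HHK2}, Hedden, Herald and Kirk proposed a two-dimensional substitute. One starts from a 2-tangle decomposition
$$(X,K)=(Y,T)\cup(D,U)$$
in which $(D,U)$ is trivial. The traceless character variety of the separating four-punctured sphere is the pillowcase $P$. The trivial tangle determines an immersed figure eight $L_0$ in $P$, and after a holonomy perturbation $\pi$ the other tangle determines a map $L_1:R_\pi(Y,T)\to P$.

The main theorem of \cite{HHK2} constructs a homotopy invariant Floer homology for $(L_0,L_1)$, the \emph{pillowcase homology} $H^\nat(Y,T,\pi)$, under the hypothesis that $L_1$ is a \emph{restricted immersed 1-manifold}. This requires in particular that $L_1$ be unobstructed: in the complement of the corners of $P$, its circles must be essential and it must contain no nullhomotopic subloop, or \emph{fishtail}. The theorem does not say when the hypothesis can be met. Three conjectures in \cite{HHK2} address this, and we paraphrase them as follows.

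\medskip
\noindent{\bf Conjecture A} (\cite[Introduction]{HHK2}). \emph{Every knot has a decomposition and arbitrarily small perturbations $\pi$ for which $L_1$ is a restricted immersed 1-manifold and $H^\nat(Y,T,\pi)\cong I^\nat(X,K)$.}

\smallskip
\noindent{\bf Conjecture B} (\cite[Conjecture 6.3]{HHK2}). \emph{Every 2-tangle in a homology ball has arbitrarily small perturbations for which $L_1$ is a restricted immersed 1-manifold.}

\smallskip
\noindent{\bf Conjecture C} (\cite[Conjecture 6.5]{HHK2}). \emph{Every knot has a decomposition for which the conclusion of Conjecture A holds for suitably small generic $\pi$.}
\medskip

Herald and Kirk \cite[Corollary D]{HK} proved that $L_1$ can always be made an immersed 1-manifold, leaving unobstructedness open. The isomorphism with $I^\nat$ was established in \cite{HHK2} for 2-bridge knots and several torus knots. Wuebben \cite{W} recently established it for the $(-2,3,q)$ pretzel knots and, under a chirality hypothesis, for a family of twisted torus knots; see that article also for the $(3,n)$ torus knots. Examples of Cazassus, Herald, Kirk and Kotelskiy \cite{CHKK} and of Smith \cite{Smith} show that more general tangle decompositions can give the wrong Floer homology. As far as we know, pillowcase homology has so far been shown to exist only for special families of knots, and Conjectures B and C have remained open.

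A perturbation $\pi=(E,f)$ consists of a framed link $E$ and a function $f_i$ for each of its components. Throughout, \emph{arbitrarily small} means that $E$ is fixed and the $f_i$ tend to zero in $C^\infty$. Our first result shows that the hypothesis of the main theorem of \cite{HHK2} can be met for every knot.

\begin{theorem}\label{T1}
Every knot in a homology 3-sphere has a 2-tangle decomposition and arbitrarily small perturbations $\pi$ for which $L_1$ is a restricted immersed 1-manifold and $(L_0,L_1)$ is admissible. In particular $H^\nat(Y,T,\pi)$ is defined.
\end{theorem}

It cannot be met for every tangle, so Conjecture B is false.

\begin{theorem}\label{T2}
There is a 2-tangle $(Y,T)$ in the 3-ball with the following property. For every link $E$ there is a $\delta>0$ such that $L_1$ is not a restricted immersed 1-manifold for any perturbation $(E,f)$ with $\max_i\sup|f_i|<\delta$.
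\end{theorem}

Conjecture C allows a choice of decomposition, so a counterexample has to deal with all decompositions of a knot. We give ``generic'' its usual meaning: once the link $E$ is large enough, the conclusion should hold at least on a dense set of small perturbations along $E$. In this sense Conjecture C is false.

\begin{theorem}\label{T3}
Let $K\subset S^3$ be a connected sum of three trefoils. For every 2-tangle decomposition of $K$ there is a link $E_0\subset Y\setminus T$ with the following property. Along any link containing $E_0$ there is a set of perturbations, open in the sup norm and containing arbitrarily small perturbations, for which $L_1$ is not a restricted immersed 1-manifold.
\end{theorem}

If one is instead free to select the perturbation, one returns to Conjecture A. This does hold for the knot in Theorem \ref{T3}. The selection matters even among perturbations for which the homology is defined, which answers a question in the last section of \cite{HHK2}.

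\begin{theorem}\label{T4}\hfill
\begin{enumerate}
\item Conjecture A holds for every connected sum of 2-bridge knots.
\item A connected sum of two trefoils has one decomposition and one link $E$ such that, for every $k\ge0$, there are arbitrarily small perturbations $\pi$ along $E$ with $\dim H^\nat(Y,T,\pi)=9+4k$.
\end{enumerate}
\end{theorem}

We do not settle Conjecture A in general. Theorem \ref{T1} proves its first assertion for all knots, but we obtain the isomorphism with $I^\nat$ only for knots admitting small perturbations with perfect instanton complex.

\medskip
\noindent{\bf Outline:} Section \ref{prelim} collects the facts about perturbed character varieties that we use. These are finite-dimensional versions of standard arguments \cite{Taubes,Herald,HK}. In Section \ref{exist} we prove Theorem \ref{T1}, by tying the whole knot into one strand of a trivial tangle. Each non-abelian representation of the knot group then contributes a 2-sphere, which we perturb to a figure eight. The same phenomenon occurs for the earring in \cite[Theorem 7.1]{HHK1} and \cite{CHKK}. Section \ref{sums} proves Theorem \ref{T4}. In Section \ref{oval} we prove Theorem \ref{T2} by adding two copies of a tangle from \cite{FKP,HHK2}, using the fiber product description of tangle sums found in \cite{Smith}. Section \ref{generic} proves Theorem \ref{T3}.

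\section{Perturbed traceless character varieties}\label{prelim}

\subsection{Curves in the pillowcase}
We identify $SU(2)$ with the unit quaternions and write $\Sph$ for the 2-sphere of traceless ones. The inner product on imaginary quaternions is $\langle p,q\rangle=-\Real(pq)$. When a representation $\rho$ is understood, we write $g$ for $\rho(g)$.

The group of the four-punctured sphere is $\langle a,b,c,d\mid ba=cd\rangle$. By \cite[Proposition 6.1]{HHK2}, each of its traceless representations is conjugate to one of the form
\begin{equation}\label{coords}
a=\bbi,\qquad b=e^{\gamma\bbk}\bbi,\qquad c=e^{\theta\bbk}\bbi,\qquad d=e^{(\theta-\gamma)\bbk}\bbi .
\end{equation}
In particular these four vectors are coplanar. This identifies the character variety with $P=\RR^2/((2\pi\ZZ)^2\rtimes\{\pm1\})$. The four corners are the images of the lattice $(\pi\ZZ)^2$ and correspond to the abelian representations. Their complement is denoted $P^*$. Gluing in $(D,U)$ imposes the relation $b=c$, which defines the diagonal arc $\Delta=\{\theta=\gamma\}$. The curve $L_0$ is the image of
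$$t\mapsto\left(t+\epsilon\sin t+\tfrac\pi2,\ t-\epsilon\sin t+\tfrac\pi2\right)$$
for a small $\epsilon>0$.

We recall the definitions of \cite[Section 3]{HHK2}. An immersed circle in $P^*$ is \emph{restricted} if it lifts to a properly embedded line in the universal cover of $P^*$ and satisfies $\Mas+z\equiv0 \bmod 4$. Here $\Mas$ is the Maslov index relative to the line field of slope one, and $z\in H^1(P^*;\ZZ/4)$ takes the value $1$ on a small counterclockwise loop about each corner. A \emph{restricted arc} is the image of an immersed arc in $\RR^2$ that meets the lattice exactly in its endpoints, provided its interior lifts to an embedding in the universal cover of $P^*$. A restricted immersed 1-manifold consists of one such arc and finitely many such circles. The pair $(L_0,L_1)$ is \emph{admissible} if it is transverse and no non-zero multiple of a circle of $L_1$ is freely homotopic to a multiple of $L_0$. Then $H^\nat$ is the homology of the complex $C(L_0,L_1)$ generated by intersection points, whose differential counts immersed bigons in $P^*$.

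\subsection{The equations}
Let $E=E_1\cup\dots\cup E_p$ be a framed oriented link in $Y\setminus T$, with meridians $\mu_i$ and longitudes $\lambda_i$. Let the $f_i$ be smooth, odd and $2\pi$-periodic; we always assume $|f_i|<1$. Define $F_i:SU(2)\to SU(2)$ by $F_i(e^{\alpha Q})=e^{f_i(\alpha)Q}$ for $Q\in\Sph$. Then $R_\pi(Y,T)$ is the space of conjugacy classes of representations of $\pi_1(Y\setminus(T\cup E))$ which are traceless on the meridians of $T$ and satisfy
$$\mu_i=F_i(\lambda_i),\qquad i=1,\dots,p.$$
The space $R_\pi(X,K)$ is defined in the same way. If $E\subset Y$, it equals $L_1^{-1}(\Delta)$.

In either setting, let $H_\rho$ be the space of $su(2)$-valued cocycles satisfying the linearized traceless and perturbation conditions, modulo coboundaries. Adding components with $f_i=0$ changes neither $R_\pi$ nor $H_\rho$.

\begin{df}
A non-abelian point of $R_\pi(Y,T)$ is \emph{regular} if $\dim H_\rho=1$. A non-abelian point of either variety is \emph{clean} if it lies on a submanifold $M\subset R_\pi$ of dimension $\dim H_\rho$. A perturbation of $(X,K)$ is \emph{nondegenerate} if $R_\pi(X,K)$ has exactly one abelian point and $H_\rho=0$ at every point.
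\end{df}

Near a clean point, the implicit function theorem shows that $R_\pi=M$ and that the spaces $H_\rho$ are the tangent spaces of $M$.

\begin{lem}\label{eqns}\hfill
\begin{enumerate}
\item For fixed $E$, the representations defining $R_\pi(Y,T)$ form a level set of a map $\Phi_\pi:SU(2)^r\to SU(2)^{r-2}\times\RR^2$, and $H_\rho$ is $\ker d\Phi_\pi$ modulo coboundaries. On a slice for conjugation at a non-abelian point, there is one more unknown than there are equations.
\item A non-abelian $\rho\in R_\pi(X,K)$ sends some two meridians of $K$ to independent vectors. Near $\rho$, the variety $R_\pi(X,K)$ is cut out of a slice by as many equations as unknowns, and their linearization has kernel $H_\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
In the exterior of $T\cup E$, drill out an arc from each of the $p$ boundary tori to the genus two boundary component. The resulting manifold has Euler characteristic $-1-p$, so its group has a presentation with $r$ generators and $r-p-2$ relators. Refilling the arcs adds the relations $[\mu_i,\lambda_i]=1$. These follow from $\mu_i=F_i(\lambda_i)$, both exactly and to first order, so we may omit them. The $r-p-2$ relators, the $p$ perturbation conditions and the two traceless conditions define $\Phi_\pi$. A slice has dimension $3r-3$, and the target has dimension $3r-4$.

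For (2), suppose that all meridians of $K$ map to $\pm\bbi$. Then the image of $\rho$ normalizes the circle $\{e^{t\bbi}\}$. The $\mu_i$ have positive real part, so they lie in this circle. The meridians of $K\cup E$ generate first homology, so the whole image lies in the circle, a contradiction. Now let $D$ be a thin neighborhood of an arc, missing $E$, for which $a$ and $b$ are independent. Then $L_1(\rho)$ is interior to $\Delta$, and we adjoin a local equation for $\Delta$ to the equations in (1).
\end{proof}

\subsection{Inessential components are stable}

\begin{lem}\label{stable}
Let $Z\subset R_\pi(Y,T)$ be open and closed and contain a regular point. Suppose that $L_1$ restricts to a nullhomotopic map $Z\to P^*$. Then along any link containing that of $\pi$, and for every perturbation $\pi'$ sufficiently close to $\pi$ in the sup norm, $L_1:R_{\pi'}(Y,T)\to P$ is not a restricted immersed 1-manifold.
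\end{lem}

\begin{proof}
Work in the compact space $SU(2)^r/\text{conjugation}$. The map $L_1$ is defined and continuous on the closed subset where the boundary words give a traceless representation of the punctured sphere. The lift of $L_1|_Z$ to the universal cover of $P^*$ extends over a neighborhood of the compact set $Z$ in this subset. Choose a compact neighborhood $W$ of $Z$ within the domain of the lift, containing no other point of $R_\pi(Y,T)$.

The map $\Phi_{\pi'}$ is uniformly close to $\Phi_\pi$. Hence $R_{\pi'}(Y,T)$ misses the frontier of $W$, and $Z'=R_{\pi'}(Y,T)\cap W$ is open and closed. At the regular point, $\Phi_\pi$ is a submersion on a slice, so it maps some small ball diffeomorphically onto a neighborhood of the prescribed value. By Brouwer degree, $Z'$ is non-empty. If $L_1$ were a restricted immersed 1-manifold, then $Z'$ would consist of circles, since it misses the corners. These circles lift to the universal cover of $P^*$, so they are not restricted.
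\end{proof}

\subsection{The first order effect of a perturbation}

\begin{lem}\label{traces}
At a non-abelian point $\rho$, the differentials of the functions $\Real\rho(g)$ span $H_\rho^*$.
\end{lem}

\begin{proof}
Suppose that they all vanish on a cocycle $u$. Extend $\rho$ and $\dot\rho(g)=u(g)\rho(g)$ linearly to the real group ring. If $\rho(y)=0$, then $\Real(\dot\rho(y)\rho(g))=\Real\dot\rho(yg)=0$ for all $g$. The $\rho(g)$ span $\HH$, so $\dot\rho(y)=0$. Thus $\dot\rho$ induces a derivation of $\HH$. Every derivation of $\HH$ is inner, so $u$ is a coboundary.
\end{proof}

Cup product defines a skew pairing on the twisted first cohomology of a closed oriented surface \cite{Goldman}. For two cocycles on a compact oriented 3-manifold, the sum of their pairings over the boundary components is zero. We apply this to the exterior of $T\cup E$ or $K\cup E$, and to cocycles satisfying the linearized conditions.

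The boundary tori then contribute nothing. Indeed, when the holonomy on a torus is non-central, the classes satisfying the linearized condition span a line. The central case follows by continuity along the graph of $F_i$.

Suppose that $L_1(\rho)\in P^*$. On the genus two boundary, the traceless classes form the annihilator of the two classes supported on the annuli around the strands. Those two classes span the kernel of restriction to the four-holed sphere. So the pairing of traceless classes is pulled back from a symplectic form on $TP^*$; this is the reduction described in \cite[Theorem A]{HK}. Consequently
\begin{equation}\label{isotropic}
\dim dL_1(H_\rho)\le1 .
\end{equation}

We now treat two cases together.
\begin{enumerate}
\item[(i)] $\rho\in R_\pi(X,K)$ is non-abelian. Put $V_\rho=H_\rho$.
\item[(ii)] $\rho\in R_\pi(Y,T)$, $L_1(\rho)\in P^*$ and $dL_1(H_\rho)\ne0$. Put $V_\rho=H_\rho\cap\ker dL_1$.
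\end{enumerate}
Add a link $E'$, with meridians $\mu'_j$ and longitudes $\lambda_j'$, and consider the perturbations $\pi_s=\pi\cup(E',s\varphi)$. Let $\Phi_s$ denote their equations on a slice. By Lemma \ref{eqns} and (\ref{isotropic}), in both cases
$$\dim\coker d\Phi_0=\dim V_\rho.$$
Define a function on $R_\pi$ by
$$h_\varphi(\rho)=\sum_jh_j(\rho(\lambda_j')),\qquad h_j(e^{\alpha Q})=\int_0^\alpha\varphi_j .$$
If $\varphi_j=t_j\sin$, then $h_\varphi=-\sum t_j\Real\lambda'_j$ up to a constant. By Lemma \ref{traces} we may enlarge $E'$, using zero functions, until the differentials of the $\Real\lambda_j'$ span $H_\rho^*$. We then call $E'$ \emph{ample} at $\rho$.

\begin{lem}\label{dual}
If $E'$ is ample at $\rho$, there is an isomorphism $\coker d\Phi_0\cong V_\rho^*$ which, for every $\varphi$, sends the class of $\partial_s\Phi_s|_{s=0}$ to $dh_\varphi|_{V_\rho}$.
\end{lem}

\begin{proof}
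Let $A(\varphi)$ be the class of $\partial_s\Phi_s|_{s=0}$ and let $B(\varphi)=dh_\varphi|_{V_\rho}$. Both maps are linear. Suppose that $A(\varphi)=0$. Then there is a cocycle $u'$ which satisfies the linearized conditions along $E$ and along $T$ or $K$, and which has $u'(\mu'_j)=\varphi_j(\alpha_j)Q_j$, where $\rho(\lambda'_j)=e^{\alpha_jQ_j}$.

Pair $u'$ with any $u\in V_\rho$. The old boundary components contribute zero. Since $u(\mu'_j)=0$, the torus around $E_j'$ contributes
$$\pm\langle u(\lambda_j'),u'(\mu_j')\rangle=\pm\, dh_j(u),$$
with a sign independent of $j$. Hence $B(\varphi)=0$. So $\ker A\subset\ker B$. The map $B$ is onto, and the two targets have the same dimension. It follows that $A$ is onto and has the same kernel as $B$.
\end{proof}

\begin{prop}\label{clean}
In case (i) or (ii), suppose that $\rho$ is clean. Then $\rho$ has a neighborhood $M$ in $R_\pi$, independent of $\varphi$, with the following property. There are smooth families of embeddings $\psi_s$ of $M$ in a slice, and of sections $\sigma_s$ of $V^*\to M$, such that $\psi_0$ is the inclusion and $\sigma_0=dh_\varphi|_V$. For small $s\ne0$, the points of $R_{\pi_s}$ near $\rho$ are those of $\psi_s(\sigma_s^{-1}(0))$. Transverse zeros of $\sigma_s$ give points with $H=0$ in case (i), and regular points in case (ii).
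\end{prop}

\begin{proof}
We may assume $E'$ ample. In local coordinates write $\Phi_s=(\Phi_s',\Phi_s'')$, where $\Phi_0'$ is a submersion with zero set $M$. The zero set of $\Phi'_s$ is a small deformation $\psi_s(M)$. Since $\Phi_0''$ vanishes on $M$, we can write $\Phi_s''\circ\psi_s=s\sigma_s$ with $\sigma_s$ smooth. The second factor of the target is identified with $\coker d\Phi_0$ along $M$, and $\sigma_0$ is then the class of $\partial_s\Phi_s|_{s=0}$. Apply Lemma \ref{dual}, whose isomorphism depends smoothly on the point of $M$.
\end{proof}

\begin{prop}\label{nondeg}
Let $(X,K)$ be a knot in a homology sphere.
\begin{enumerate}
\item For all $C^1$-small perturbations along a fixed link, $R_\pi(X,K)$ has exactly one abelian point. It has $H_\rho=0$, and it is the only point in a fixed neighborhood of the unperturbed abelian representation.
\item There are arbitrarily small nondegenerate perturbations of $(X,K)$.
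\end{enumerate}
\end{prop}

\begin{proof}
Normalize a meridian of $K$ to be $\bbi$. The unperturbed abelian representation has $H_\rho=0$, because the determinant of $K$ is odd. So the normalized equations have injective derivative there. For $C^1$-small $f$ they remain injective, with injective derivative, on a fixed neighborhood. An abelian solution is a tuple $\mu_i=e^{\beta_i\bbi}$ with $\beta_i=f_i(\ell_i(\beta))$, where the $\ell_i$ are affine functions. The contraction principle provides one. All abelian solutions lie in the fixed neighborhood, and (1) follows.

The non-abelian part of $R(X,K)$ is therefore compact, and we can choose one link which is ample at all its points. Use the functions $t_j\sin$. By Lemma \ref{dual}, the equations in $(\rho,t)$ are submersive along $t=0$. Hence the non-abelian solutions with $t$ small form a manifold of the same dimension as the space of parameters $t$. Any small regular value of the projection to $t$ gives a nondegenerate perturbation, and such values exist by Sard's theorem.
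\end{proof}

\section{A restricted Lagrangian for every knot}\label{exist}

\subsection{The decomposition}
Let $T_0$ be the trivial tangle in which the simple closed curve $ca^{-1}$ bounds a disk $D_0$ separating the strands. Its union with $(D,U)$ is the unknot. Form the connected sum of $T_0$ with $(X,K)$ along the strand joining $a$ to $c$, and call the result $(Y,T)$. This gives a decomposition of $(X,K)$. Theorem \ref{T1} follows from Proposition \ref{nondeg} and the next result.

\begin{thm}\label{main}
Let $\pi=(E,f)$ be a nondegenerate perturbation of $(X,K)$ with $n$ non-abelian points. There is a link $E'$ in $Y$, depending only on $E$, and there are arbitrarily small $\varphi$, such that the following hold for $\pi'=\pi\cup(E',\varphi)$.
\begin{enumerate}
\item $R_{\pi'}(Y,T)$ consists of an arc and $n$ circles, $L_1$ is a restricted immersed 1-manifold, and $(L_0,L_1)$ is admissible.
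\item $C(L_0,L_1)$ has $1+2n$ generators and zero differential.
\end{enumerate}
\end{thm}

The disk $D_0$ cuts the exterior of $T$ into the exterior $N$ of $K$ and a solid torus. We regard the solid torus as a 1-handle $D^2\times[0,1]$ attached to $N$, with both feet in $D_0$. The meridian $b$ runs once over the handle. Put $b'=ada^{-1}$, so that the relation $ba=cd$ reads $ca^{-1}=bb'^{-1}$. The elements $b$ and $b'$ are the meridians at the two ends of the unknotted strand. For a suitably based loop $m$ around one foot of the handle, we have
\begin{equation}\label{bprime}
b'=mbm^{-1},\qquad c=(bmb^{-1})\,m^{-1}a .
\end{equation}
In the coordinates (\ref{coords}), $b'=e^{(\gamma-\theta)\bbk}\bbi$.

\subsection{The perturbation curves}
Choose points $p_1,\dots,p_k\in D^2$. Join the two ends of $p_j\times[0,1]$ by an arc $\tau_j$ in $N\setminus E$, with the arcs disjoint, and let $E_j'$ be the resulting closed curve. Put
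$$\Gamma=\pi_1\big(N\setminus(E\cup\tau_1\cup\dots\cup\tau_k)\big).$$
Let $m_j,m_j'\in\Gamma$ be the meridians of $\tau_j$ at the two feet, with $m=m_1\cdots m_k$. Then $m_j=g_jm_j'g_j^{-1}$, where $g_j\in\Gamma$ follows $\tau_j$. We choose the arcs so that the $g_j$ map to generators of $\pi_1(N\setminus E)$.

By van Kampen's theorem, the group of the complement of $T\cup E\cup E'$ is obtained from $\Gamma$ by adjoining $b$ with the relations $bm_jb^{-1}=m_j'$. We frame $E'_j$ by the longitude $g_jb$ and use the function $\varphi_j=st_j\sin$, absorbing orientation conventions into the sign of $t_j$. A $\pi'$-perturbed representation is then a $\pi$-perturbed traceless representation of $\Gamma$, together with a point $b\in\Sph$, such that
\begin{equation}\label{pert}
m_j=\exp\big(st_j\Ima(g_jb)\big),\qquad j=1,\dots,k.
\end{equation}
The relations $bm_jb^{-1}=m_j'$ follow, since (\ref{pert}) makes $m_j$ commute with $g_jb$.

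Let $\mathcal R$ be the space of $\pi$-perturbed representations of $\Gamma$ with $a=\bbi$. The circle $\{e^{t\bbi}\}$ acts on it by conjugation. Let $\rho_0,\dots,\rho_n\in\mathcal R$ represent the points of $R_\pi(X,K)$, with $\rho_0$ abelian. Write $\mathbf m=(m_1,\dots,m_k):\mathcal R\to SU(2)^k$.

\begin{lem}\label{hyper}
The space $\mathcal R$ is smooth near each $\rho_l$. Near $\rho_0$, the map $\mathbf m$ is an equivariant local diffeomorphism. Near $\rho_l$ with $l\ge1$, it embeds a slice for the circle action as a hypersurface through the identity, with tangent space
\begin{equation}\label{plane}
\Big\{(v_j)\in su(2)^k\ \Big|\ \sum_j\langle v_j,\ a-g_jag_j^{-1}\rangle=0\Big\}.
\end{equation}
\end{lem}

\begin{proof}
The complement of the arcs in $N$ has Euler characteristic $-k$. Counting as in Lemma \ref{eqns}, and including the three equations $a=\bbi$, we find that $\mathcal R$ is defined by a system with $3k$ more unknowns than equations. Its Zariski tangent space thus has dimension at least $3k$, and $\mathcal R$ is smooth if equality holds.

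A tangent vector killed by $d\mathbf m$ descends to a cocycle for $R_\pi(X,K)$. By nondegeneracy it is a coboundary, and since it vanishes on $a$ it is tangent to the circle orbit. So $\ker d\mathbf m$ has dimension $0$ at $\rho_0$ and dimension $1$ at the other $\rho_l$. This settles the case of $\rho_0$.

By (\ref{bprime}), $c=m_1'\cdots m_k'm^{-1}a$. This element is conjugate to $a$ in $\Gamma$, since both are meridians on $\partial N\setminus D_0$. Differentiating $\Real c=0$ shows that the image of $d\mathbf m$ lies in (\ref{plane}). For $l\geq1$, some $g_j$ does not commute with $a$, so (\ref{plane}) has dimension $3k-1$. The tangent space therefore has dimension exactly $3k$, and the remaining assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $(t_j)$ so that
$$w_l=\sum_jt_j\Ima\rho_l(g_j)\notin\RR\bbi\qquad\text{for }l=1,\dots,n.$$
This is possible because each condition excludes a proper linear subspace. When $s=0$ the solutions of (\ref{pert}) are the pairs $(\rho_l,b)$, up to conjugation. By compactness, every solution for small $s$ is close to one of these.

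\medskip
\noindent\emph{The arc.} Near $\rho_0$ the $m_j$ are coordinates on $\mathcal R$. So (\ref{pert}) has a unique nearby solution for each $b\in\Sph$, depending smoothly on $(s,b)$. After dividing by the circle action we may take $b=e^{\gamma\bbk}\bbi$ with $0\le\gamma\le\pi$. By coplanarity, $b'=e^{(\gamma-\theta)\bbk}\bbi$, where $\theta$ is smooth in $(s,\gamma)$ and vanishes for $s=0$. When $\gamma\in\{0,\pi\}$, uniqueness forces the solution to be fixed by the circle, so $\theta=0$. This component is thus an arc which lifts to the graph of a $C^1$-small function, from $(0,0)$ to $(\pi,0)$. It is restricted.

\medskip
\noindent\emph{The circles.} Fix $l\ge1$. Conjugate $\rho_l$ so that $w=w_l=\kappa e^{\gamma_0\bbk}\bbi$ with $\kappa>0$ and $0<\gamma_0<\pi$. Let $\chi=0$ be a defining equation for the hypersurface of Lemma \ref{hyper}. Extend the functions $g_j$ smoothly from the hypersurface to a neighborhood of the identity in $SU(2)^k$. Then (\ref{pert}) has a unique small solution $\mathbf m(s,b)$, and it remains to impose $\chi(\mathbf m(s,b))=0$.

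The function $s^{-1}\chi(\mathbf m(s,b))$ extends smoothly to $s=0$. Its value there is a non-zero constant multiple of
$$\sum_jt_j\langle\Ima(g_jb),a-g_jag_j^{-1}\rangle=\sum_jt_j\Real\big(g_j(ab-ba)\big)=-2\langle w,a\times b\rangle .$$
This vanishes transversely on $\Sph$ along the great circle $b=e^{\gamma\bbk}\bbi$. So the solutions form a smooth family of circles, converging to this great circle as $s\to0$.

The great circle passes through $b=\pm a$, where the unperturbed representation maps to a corner. To find the perturbed image, note that $\Ima(g_jb)$ equals $\Ima(g_j)\times b$ plus a multiple of $b$. Therefore (\ref{bprime}) gives
$$b'=b+2s\,(w\times b)\times b+O(s^2).$$
Both $a\times b$ and $s^{-1}\,b\times b'$ are smooth on our family of circles, and at $s=0$ they equal
$$\sin\gamma\ \bbk\qquad\text{and}\qquad2\,w\times b=2\kappa\sin(\gamma-\gamma_0)\,\bbk .$$
They are parallel by coplanarity, and they never vanish simultaneously. Hence the plane of $a,b,b'$ has a smooth unit normal $\mathbf n$, equal to $\bbk$ at $s=0$. The equations $b=e^{\gamma\mathbf n}a$ and $b'=e^{(\gamma-\theta)\mathbf n}a$ now define smooth pillowcase coordinates. For small $s$, $\gamma\in\RR/2\pi\ZZ$ is a coordinate on the circle. Its image lifts to the graph of a $2\pi$-periodic function
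\begin{equation}\label{graph}
\theta=-2s\kappa\sin(\gamma-\gamma_0)+O(s^2),
\end{equation}
with error term controlled in $C^1$.

Since $\sin\gamma_0\ne0$, for small $s\neq0$ this graph misses the lattice and passes $(0,0)$ and $(\pi,0)$ on opposite sides. It is a properly embedded line in a covering space of $P^*$, so it lifts to one in the universal cover. Its slope is never $1$, so $\Mas=0$. The circle winds once around each of two corners, in opposite senses, so $z=0$. Thus the circle is restricted. All equations were solved transversely, so every non-abelian point is regular.

\medskip
\noindent\emph{The Floer complex.} Traversing $L_0$ corresponds to the deck translation $(2\pi,2\pi)$ of $\RR^2$, and traversing a circle of $L_1$ corresponds to $(2\pi,0)$. No non-zero multiples of these are conjugate in the deck group.

The preimage of $L_0$ consists of two graphs near each line $\theta=\gamma+2\pi j$. They have slope close to $1$ and pass on opposite sides of each lattice point on that line. Our lifts of $L_1$ have slope close to $0$. So a lift of $L_0$ and a lift of $L_1$ meet at most once, and transversely. Hence the pair is admissible. There are no bigons, because a bigon would lift to the plane and give two such intersections. One period of (\ref{graph}) contains two intersection points. The arc contains one, near $(0,0)$. \qed

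\section{Examples: connected sums}\label{sums}

Suppose that $\pi'$ in Theorem \ref{main} is small. By \cite[Proposition 6.4]{HHK2}, the space $C(L_0,L_1)$ carries a second differential whose homology is $I^\nat(X,K)$. Therefore $1+2n\ge\dim I^\nat(X,K)$.

\begin{df}
A knot is \emph{perfect} if it has arbitrarily small nondegenerate perturbations with $1+2n=\dim I^\nat(X,K)$.
\end{df}

For such perturbations both differentials vanish, so \emph{Conjecture A holds for every perfect knot}. The isomorphism respects the relative $\ZZ/4$ gradings. Here we follow \cite[Section 6.1]{HHK2}, where the pillowcase and instanton gradings are identified on each component of $L_1$, and where the instanton grading is used to compare different components.

A 2-bridge knot of determinant $p$ is perfect, with the zero perturbation. Indeed, in \cite[Section 7]{HHK2} its tangle is rational, $L_1$ is a linear arc crossing the interior of $\Delta$ transversely $(p-1)/2$ times, and $\dim I^\nat=p$. So Theorem \ref{T4}(1) follows from the next proposition.

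\begin{prop}\label{perfect}
A connected sum of perfect knots is perfect.
\end{prop}

\begin{proof}
Take small nondegenerate perturbations of the two summands, with $n$ and $n'$ non-abelian points, realizing the ranks of their instanton homologies. Let $G$ and $G'$ be the groups of the complements of the knots and perturbation curves. The corresponding group for the sum is their amalgam along a meridian $a$.

A cocycle for the sum restricts to a coboundary on each side, and the two primitives differ by an element of $\RR a$. Thus
\begin{equation}\label{MV}
H_\rho=\RR a\,\big/\,\big(H^0(G;su(2))+H^0(G';su(2))\big).
\end{equation}
It follows that the non-abelian part of the variety consists of $n+n'$ points with $H_\rho=0$, and $nn'$ clean circles. Each circle is obtained from a pair of non-abelian representations by rotating one of them about $a$ through an angle $\phi\in\RR/2\pi\ZZ$.

On such a circle, for $g\in G$ and $g'\in G'$,
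\begin{equation}\label{height}
\Real(gg')=A+B\cos(\phi-\phi_0),
\end{equation}
where $B\ne0$ if neither $g$ nor $g'$ commutes with $a$ under the representation. Let $g$ and $g'$ run through finite generating sets, and perturb along curves representing the products $gg'$, using generic multiples of the sine function. On every circle, $h_\varphi$ is then a non-constant function of the form (\ref{height}). It has exactly two critical points, both nondegenerate.

Propositions \ref{clean} and \ref{nondeg}(1) give arbitrarily small nondegenerate perturbations with $n+n'+2nn'$ non-abelian points. Finally,
$$1+2(n+n'+2nn')=(1+2n)(1+2n'),$$
and $\dim I^\nat$ is multiplicative under connected sum by the K\"unneth theorem \cite[Theorems 6.1 and 8.9]{DS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(2)]
For two trefoils, the non-abelian part of $R(S^3,K)$ consists of two points and one clean circle. Choose one curve $gg'$ with $B>0$ in (\ref{height}). Let $\xi$ be a smooth function with exactly $k$ critical points in $[A-B,A+B]$, all interior and nondegenerate. Perturb along $gg'$ using $\varphi(\alpha)=-\xi'(\cos\alpha)\sin\alpha$. Up to a constant, $h_\varphi=\xi(\Real(gg'))$, which is a Morse function on the circle with $2+2k$ critical points.

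By Propositions \ref{clean} and \ref{nondeg}(1), small non-zero multiples of $\varphi$ are nondegenerate, with $n=4+2k$. Theorem \ref{main} gives rank $9+4k$. None of the curves used depends on $k$.
\end{proof}

\section{A tangle which no small perturbation makes unobstructed}\label{oval}

\subsection{The (3,7) torus knot tangle}
Let $(Y_1,T_1)$ be the tangle of \cite[Section 10]{HHK2} with parameters $(p,q,r,s)=(3,7,5,-2)$. As shown there, $Y_1$ is a 3-ball, $\pi_1(Y_1\setminus T_1)$ is free on two elements $A$ and $B$, and
$$a=AB^2,\qquad b=B^{-5}A^{-2},\qquad c=B^{-5}aB^5 .$$
One strand joins $a$ to $c$. The variety $R(Y_1,T_1)$ consists of an arc and two circles \cite{FKP}, and we need an exact formula for one of the circles.

Define a real analytic function $\nu:\RR\to[-\frac\pi6,\frac\pi6]$ by
\begin{equation}\label{nu}
\sin\tfrac t2=\sin\nu(t)\,\sqrt{5-4\sin^2\nu(t)} .
\end{equation}
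This is legitimate, because the right side has positive derivative in $\nu$ on $[-\frac\pi6,\frac\pi6]$ and maps this interval onto $[-1,1]$.

\begin{lem}\label{circle}
The variety $R(Y_1,T_1)$ has a component $C\cong\RR/4\pi\ZZ$ consisting of regular points, on which $L_1$ is given by
$$\gamma=\tfrac\pi2+\nu(t),\qquad\theta=t+2\gamma .$$
\end{lem}

\begin{proof}
Use $a$ and $B$ as free generators, with $a\in\Sph$. Then $b=B^{-3}aB^2a$. Write $B=e^{vQ}$ with $Q\in\Sph$, and put $w=\langle a,Q\rangle$. The pair $(v,w)\in(0,\pi)\times(-1,1)$ gives coordinates on the conjugacy classes of non-commuting pairs $(a,B)$.

Splitting $a$ into components parallel and perpendicular to $Q$ yields
\begin{align*}
\Real(B^iaB^ja)&=-\cos(i+j)v-2(1-w^2)\sin iv\,\sin jv,\\
\Real(B^iaB^jaB^la)&=w^3\sin(i+j+l)v+w(1-w^2)\big[\sin(i+j-l)v\\
&\hspace{8em}+\sin(i-j+l)v+\sin(j+l-i)v\big].
\end{align*}
On the region $v<\frac\pi2$, change coordinates to $x=w\sin v$ and $y=3-4\sin^2v$. The region becomes $\{y>-1,\ 4x^2<3-y\}$, and
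$$\Real b=\cos v\,\big(y(3-y-4x^2)-1\big).$$
So the traceless condition cuts out, transversely, the oval
$$C=\{\,y+y^{-1}=3-4x^2,\ y>0\,\}.$$

On $C$ we have $(1-w^2)\sin^2v=1/(4y)$. Also $\sin5v/\sin v=y^2-y-1$ and $4\cos^2v=y+1$. The formulas above then give
\begin{align*}
\cos\gamma&=-\Real(ba)=\Real(B^{-1}a)=x,\\
\cos\theta&=-\Real(B^{-5}aB^5a)=1-\frac{(y^2-y-1)^2}{2y},\\
\cos(\theta-\gamma)&=-\Real(B^2aB^2aB^{-5}a)=x\,\frac{y^3-y-1}{y}.
\end{align*}
Substitute these into $\cos(\theta-2\gamma)=2\cos\gamma\cos(\theta-\gamma)-\cos\theta$, and use the equation of $C$. The result is
\begin{equation}\label{Apoly}
\cos(\theta-2\gamma)=1-2x^2(5-4x^2).
\end{equation}

Since $(y^{1/2}-y^{-1/2})^2=1-4x^2$, the equations
$$\sin\tfrac t2=-x\sqrt{5-4x^2},\qquad\cos\tfrac t2=\sqrt{1-x^2}\,\big(y^{1/2}-y^{-1/2}\big)$$
define an analytic diffeomorphism $C\cong\RR/4\pi\ZZ$. Taking $\gamma\in(0,\pi)$, we obtain $\gamma=\frac\pi2+\nu(t)$ and $\cos(\theta-2\gamma)=\cos t$. By analyticity, $\theta-2\gamma\equiv\pm t \bmod 2\pi$ with a fixed sign. If the sign is negative, replace $t$ by $2\pi-t$, which preserves $\nu$.
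\end{proof}

Equation (\ref{Apoly}) is the familiar $A$-polynomial relation of the figure eight knot, although we do not use this.

\subsection{The tangle sum}
Take two copies of $(Y_1,T_1)$. In the boundary of the first, start with the disk bounded by $ac^{-1}$ which contains the points $a$ and $c$, and apply five full Dehn twists along the curve $ba$. Since $ba=-e^{\gamma\bbk}$, each twist rotates $c$ through $\pm2\gamma$. We choose the direction so that the resulting disk $\delta_1$ has boundary holonomy with real part $\cos(10\gamma-\theta)$. In the boundary of the second copy, let $\delta_2$ be the disk bounded by $ba$ which contains $a$ and $b$. Its boundary holonomy has real part $\cos(\pi-\gamma)$.

Glue $\delta_1$ to $\delta_2$, matching the marked points, and call the result $(Y,T)$. Then $Y$ is a 3-ball. The marked points of $\delta_1$ lie on one strand and those of $\delta_2$ lie on different strands. So $T$ consists of two arcs and has no closed component.

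A traceless representation of a twice-punctured disk with non-central boundary holonomy is non-abelian, and it is determined up to conjugacy by the real part of that holonomy. By van Kampen's theorem, the part of $R(Y,T)$ where $\partial\delta_1$ has non-central holonomy is therefore the fiber product of the two varieties over this real part; compare \cite{Smith}. By Lemma \ref{circle}, on $C\times C$ the gluing condition is $\cos p(t)=\cos q(t')$, where
$$p(t)=8\nu(t)-t,\qquad q(t')=\tfrac\pi2-\nu(t').$$
We will see that a maximum of $p$ and a minimum of $q$ overlap, so that the fiber product closes up.

\begin{proof}[Proof of Theorem \ref{T2}]
We have $p(0)=0$, $p(\pi)=\frac\pi3$ and $p'(\pi)=-1$. For $0<t\le\pi$, Equation (\ref{nu}) gives $\sin\frac t2\ge2\sin\nu>\sin2\nu$. Hence $t>4\nu$, and so $p(t)<4\nu\le\frac{2\pi}3$. The component $J$ of $\{p\ge\frac\pi3\}$ containing $\pi$ is therefore a compact interval in $(0,\pi]$, and
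$$\tfrac\pi3\le p<\tfrac{2\pi}3\quad\text{on }J.$$
By analyticity, $p<\frac\pi3$ just outside $J$. The function $q$ has range $[\frac\pi3,\frac{2\pi}3]$. It equals $\frac\pi3$ at $t'=\pi$, and it equals $\frac{2\pi}3$ at $t'=-\pi$ and $t'=3\pi$. Consequently
$$Z=\{(t,t')\in J\times(-\pi,3\pi)\mid p(t)=q(t')\}$$
is a compact and open subset of $R(Y,T)$.

The set $Z$ contains $(\pi,\pi)$. The representation there is non-abelian on the gluing disk. So, by Mayer--Vietoris, $H_\rho$ injects into the kernel of $dp-dq$ on $T(C\times C)$. This kernel is a line because $p'(\pi)\ne0$. Hence $(\pi,\pi)$ is regular.

Let $\mathcal A_i\subset P^*$ be the open annulus on which $\partial\delta_i$ has non-central holonomy. The holonomy angle fibers it over $(0,\pi)$ with circle fibers. A representation on $\partial Y$ is obtained by gluing representations on the two original spheres, and it is non-abelian if $\partial\delta_1$ has non-central holonomy. Thus $L_1|_Z$ factors as
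$$Z\to\mathcal A_1\times_{(0,\pi)}\mathcal A_2\to P^*.$$
The two maps $Z\to\mathcal A_i$ factor through the intervals $J$ and $(-\pi,3\pi)$, so they lift to the universal covers of the annuli. The fiber product of these covers is $(0,\pi)\times\RR^2$, which is contractible. Hence $L_1|_Z$ is nullhomotopic in $P^*$. Apply Lemma \ref{stable} to the zero perturbation.
\end{proof}

\section{Generic perturbations}\label{generic}

We prove a more general form of Theorem \ref{T3}.

\begin{thm}\label{gen}
Suppose that $R(X,K)$ has a clean point with $\dim H_\rho\ge2$. Then the conclusion of Theorem \ref{T3} holds for every 2-tangle decomposition of $(X,K)$.
\end{thm}

For a connected sum of three trefoils, take the non-abelian traceless representation on each summand. Rotating these independently about the common meridian gives a 2-torus in $R(S^3,K)$. The argument for (\ref{MV}) gives $H_\rho\cong\RR^3/\RR$, so the torus is clean, and Theorem \ref{T3} follows. The same argument applies to any connected sum of at least three non-trivial 2-bridge knots.

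Fix a decomposition, and let $M\subset R(X,K)$ be a small connected clean neighborhood of the given point. We have no control over $R(Y,T)$ near $M$. For example, $L_1$ may send all of $M$ to a corner. The next lemma corrects this by means of two perturbations which cancel in $X$ but not in $Y$.

\begin{lem}\label{pair}
There is a point $\rho_*\in M$, a link $E^+\cup E^-\subset Y\setminus T$ and a function $f$ with the following properties. For $\pi_t=(E^+,tf)\cup(E^-,-tf)$, the variety $R_{\pi_t}(X,K)$ is identified with $R(X,K)$. For all small $t\ne0$, the point $\rho_*$ is clean in $R_{\pi_t}(Y,T)$, and a neighborhood of it is an open subset of $M$ which $L_1$ maps submersively to the interior of $\Delta$.
\end{lem}

\begin{proof}
We first claim that the functions $\langle a,gag^{-1}\rangle$, for $g\in\pi_1(X\setminus K)$, are not all constant on $M$. If they were, all inner products among conjugates of $a$ would be constant. By Lemma \ref{eqns}(2), two of these conjugates are independent, and after conjugating the representations we may take these two to be constant. Any other conjugate then has at most two possible values, so it is constant by continuity. Hence every $\rho(g)$ is constant on $M$, which is absurd.

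The meridian $b$ is conjugate to $a^{\pm1}$. So we can choose $g$ and $\rho_*\in M$ such that $\langle a,gbg^{-1}\rangle$ has non-zero differential at $\rho_*$. Replacing $g$ by $gb$ if necessary, we may assume that $\rho_*(g)\ne\pm1$.

Let $\delta\subset D$ be the disk separating the strands of $U$, and place the base point on it. Represent $g$ by an embedded loop which meets $D$ in a diameter of $\delta$. Thicken the loop to an annulus $\mathcal A\subset X\setminus K$ with $\mathcal A\cap D=\delta$ and $\delta\subset\operatorname{int}\mathcal A$. Let $E^\pm$ be the boundary curves of $\mathcal A$, oriented in parallel and framed by $\mathcal A$.

A neighborhood of $\mathcal A$ is a solid torus. The complement of $E^\pm$ in it is the product of a pair of pants with a circle, and the circle factor represents $g$. If $F_t$ is the map associated to $tf$, the perturbation conditions are $\mu^\pm=F_t(g)^{\pm1}$. They force the meridian $\mu^+\mu^-$ of the solid torus to be trivial. Conversely, any representation of the knot group extends uniquely by these formulas. This identifies $R_{\pi_t}(X,K)$ with $R(X,K)$, together with the spaces $H_\rho$.

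A path in $D$ from one strand to the other crosses $\mathcal A$ once. So under this identification, the pair of meridians of $U$ becomes $(a,\eta b\eta^{-1})$ with $\eta=F_t(g)^{\pm1}$. Choose $f(\alpha)=\pm\alpha$ near the angle of $\rho_*(g)$, with the sign for which $\eta=g^t$. Here $(e^{\alpha Q})^t=e^{t\alpha Q}$ for $0<\alpha<\pi$. Near $\rho_*$, the pillowcase coordinate on $M$ is now given by
$$\cos\gamma=\Theta_t:=\langle a,\ g^tbg^{-t}\rangle .$$
The differential of $\Theta_t$ at $\rho_*$ is real analytic in $t\in\RR$, and it is non-zero at $t=1$. It is therefore non-zero for all small $t\ne0$.

For such $t$ we have $|\Theta_t(\rho_*)|<1$, so $L_1(\rho_*)$ is interior to $\Delta$. Moreover $dL_1$ maps $T_{\rho_*}M$ onto $T\Delta$. By (\ref{isotropic}), it maps the whole space $H_{\rho_*}$ for $(Y,T)$ into $T\Delta$. That space consequently equals the space $H_{\rho_*}$ for $(X,K)$, which is $T_{\rho_*}M$. So $\rho_*$ is clean in $R_{\pi_t}(Y,T)$.
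\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
By Lemma \ref{traces}, there are finitely many elements $w_i$ of $\pi_1(Y\setminus(T\cup E^+\cup E^-))$ whose real parts have differentials spanning $T^*_{\rho_*}M$ when $t=0$, and hence for all small $t$. Include $w_1=ab$ among them. Let $E'$ be a link representing all the elements
$$w_i,\qquad w_iw_j^{\pm1},\qquad w_iw_j^{\pm1}w_l^{\pm1},$$
and put $E_0=E^+\cup E^-\cup E'$. Recall the identity
$$2\Real p\,\Real q=\Real(pq)+\Real(pq^{-1}).$$
It shows that every polynomial of degree at most three in the $\Real w_i$ is, up to a constant, of the form $h_\varphi$, where the functions $\varphi_j$ along $E'$ are multiples of the sine function.

Fix a small $t\ne0$. Choose coordinates $y_1,\dots,y_n$ on $M$, centered at $\rho_*$, each of the form $\Real w_i$ minus a constant. By Lemma \ref{pair} we may take $y_1$ to come from $w_1$. Then $V=\ker dL_1=\ker dy_1$. By hypothesis $n\ge2$. For a small $r>0$, choose $\varphi$ so that, up to a constant,
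$$h_\varphi=\tfrac13y_2^3+(y_1^2-r^2)\,y_2+y_3^2+\dots+y_n^2 .$$
The section $dh_\varphi|_V$ vanishes transversely, exactly along the small circle
$$y_1^2+y_2^2=r^2,\qquad y_3=\dots=y_n=0 .$$

By Proposition \ref{clean}, for all small $s\ne0$ the variety of $\pi_t\cup(E',s\varphi)$ has a component which is a nearby circle of regular points. Its image under $L_1$ lies in a small disk in $P^*$. By Lemma \ref{stable}, along any link containing $E_0$ this perturbation has a neighborhood in the sup norm on which $L_1$ is never a restricted immersed 1-manifold. Taking first $t$ and then $s$ small makes the perturbation arbitrarily small, while $E_0$ stays fixed.
\end{proof}

\section{Loose ends}

The isomorphism in Conjecture A remains open for general knots. The decomposition of Section \ref{exist} cannot prove it for a knot which is not perfect, at least with our perturbations, since they produce no bigons. To realize non-zero instanton differentials one needs decompositions in which different representations of the knot group are joined by paths in $R(Y,T)$, as in \cite[Section 11]{HHK2} and \cite{W}. Theorem \ref{T2} shows that the unobstructedness of such a tangle cannot be taken for granted.

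The obstruction in Theorems \ref{T2} and \ref{T3} is an inessential circle. One could change the definition of $H^\nat$ by discarding such components, and our examples do not decide the correspondingly modified Conjectures B and C. The modified homology would still depend on the perturbation, because all circles in Theorem \ref{T4}(2) are restricted.

Finally, our results do not contradict \cite[Conjecture D]{CHKK}, which predicts that $I^\nat$ is recovered after the curves are equipped with bounding cochains. For $k>0$, the curves of Theorem \ref{T4}(2) are explicit figure eights for which the undeformed homology has rank $9+4k$, whereas $I^\nat$ has rank $9$. It would be interesting to find the required cochains in these examples.

\begin{thebibliography}{CHKK}

\bibitem[CHKK]{CHKK} G. Cazassus, C. Herald, P. Kirk and A. Kotelskiy, \emph{The correspondence induced on the pillowcase by the earring tangle}, arXiv:2010.04320.

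\bibitem[DS]{DS} A. Daemi and C. Scaduto, \emph{Equivariant aspects of singular instanton Floer homology}, arXiv:1912.08982.

\bibitem[FKP]{FKP} Y. Fukumoto, P. Kirk and J. Pinz\'on-Caicedo, \emph{Traceless $SU(2)$ representations of 2-stranded tangles}, arXiv:1305.6042.

\bibitem[G]{Goldman} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984), 200--225.

\bibitem[HHK1]{HHK1} M. Hedden, C. Herald and P. Kirk, \emph{The pillowcase and perturbations of traceless representations of knot groups}, Geom. Topol. 18 (2014), 211--287.

\bibitem[HHK2]{HHK2} M. Hedden, C. Herald and P. Kirk, \emph{The pillowcase and traceless representations of knot groups II: a Lagrangian-Floer theory in the pillowcase}, arXiv:1501.00028.

\bibitem[H]{Herald} C. Herald, \emph{Legendrian cobordism and Chern--Simons theory on 3-manifolds with boundary}, Comm. Anal. Geom. 2 (1994), 337--413.

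\bibitem[HK]{HK} C. Herald and P. Kirk, \emph{Holonomy perturbations and regularity for traceless $SU(2)$ character varieties of tangles}, Quantum Topol. 9 (2018), 349--418.

\bibitem[KM1]{KM1} P. Kronheimer and T. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. 4 (2011), 835--918.

\bibitem[KM2]{KM2} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. 113 (2011), 97--208.

\bibitem[S]{Smith} K. Smith, \emph{Perturbed traceless $SU(2)$ character varieties of tangle sums}, arXiv:2412.06066.

\bibitem[T]{Taubes} C. Taubes, \emph{Casson's invariant and gauge theory}, J. Differential Geom. 31 (1990), 547--599.

\bibitem[W]{W} B. J. Wuebben, \emph{Instanton and pillowcase homology of the $(-2,3,q)$ pretzel knots}, arXiv:2607.26096.

\end{thebibliography}

\end{document}
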